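\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\res}{{\restriction}}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newtheorem{theor}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Maximal Chains and G\"odel's Axioms]{Maximal Chains of Real Sequences and G\"odel's Axioms for the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The four axioms proposed by G\"odel in 1970 to determine the size of the continuum are shown to be consistent. The proof seals dense sets on finite intervals, in the manner of the oracle chain condition, along an iteration which adds no unbounded real.
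\end{abstract}
\maketitle

\section{Introduction}

In \cite{godel} G\"odel put forward four axioms about orders of growth, from which he hoped to deduce that $2^{\aleph_0}=\aleph_2$. He withdrew the argument, but the axioms have continued to be studied; see Solovay's introductory note to \cite{godel} and the modern analysis by Brendle, Larson and Todor\v{c}evi\'c \cite{blt}. Whether all four can hold together appears to have remained open. It will be shown in Theorem~\ref{main} that they can, assuming only the consistency of ZFC.

For sequences of real numbers, $f<^*g$ means that $f(k)<g(k)$ for all but finitely many $k$, and $\leq^*$ and $=^*$ are defined likewise. A {\em complete scale}, or in Hausdorff's terminology a pantachie, is a maximal subset of ${}^\omega\RR$ linearly ordered by $<^*$. An {\em $(\omega_1,\omega_1^*)$-gap} in a linear order is an increasing $\omega_1$-sequence lying below a decreasing $\omega_1$-sequence with no element of the order between them. A forcing is {\em bounding} if every member of ${}^\omega\omega$ in the extension is dominated by one from the ground model. Stronger conditions are smaller, and ccc abbreviates the countable chain condition.

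In this terminology the axioms read as follows.
\begin{itemize}
\item {\bf Axiom 1\ } For each $n\in\omega$ there is an $\omega_{n+1}$-sequence of functions from $\omega_n$ to $\omega_n$ which is increasing and cofinal under domination on a final segment, and so also a family of $\aleph_{n+1}$ functions which is cofinal under everywhere domination.
\item {\bf Axiom 2\ } The members of this sequence and this family have only $\aleph_n$ proper initial segments altogether.
\item {\bf Axiom 3\ } There is a complete scale with no increasing or decreasing sequence of length $\omega_2$.
\item {\bf Axiom 4\ } This scale satisfies the Hausdorff continuity axiom.
\end{itemize}
The continuity axiom is taken here to be the condition from Hausdorff's problem in \cite{haus}, that the scale has no $(\omega_1,\omega_1^*)$-gap.

The first three axioms follow from GCH, but a scale as in Axiom~4 requires $2^{\aleph_0}=2^{\aleph_1}$. The closest earlier results concern saturated orders. Laver \cite{laver} embedded a saturated linear order of size $2^{\aleph_0}>\aleph_1$ into $({}^\omega\omega,<^*)$ by forcing. Kibedi \cite{kibedi} answered Hausdorff's question by making such an order a complete scale, with or without Martin's Axiom. Those scales contain $\omega_2$-sequences and so do not witness Axiom~3. Moreover, Axiom~1 implies $\mathfrak d=\aleph_1$, so the gaps cannot be filled by a finite support iteration of length $\omega_2$.

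The idea used to get around this resembles one in the proof of Theorem~3.1 of Shelah and Stepr\=ans \cite{shst}. There the side conditions of a forcing are built in $\omega_1$ steps. Finite extensions meeting the dense sets of a countable model are prepared on consecutive intervals of integers, and each new side condition leaves room for them on infinitely many intervals, selected by an ultrafilter. The dense sets therefore remain predense. Here the side conditions are the members of the scale itself, and the extensions are prepared for all of its cuts at once, including those in later generic extensions.

Several ideas are borrowed. The forcing of Section~3 is the usual one for filling a gap (see \cite{laver,scheepers}). Adding conditions at limit stages while promising to keep certain sets predense goes back to Jensen \cite{jensen,dj}. Lemma~\ref{limit} is modelled on the preservation theorems for bounding forcings and $P$-points \cite{bs,pif}. Towers of reserved intervals like those in Definition~\ref{frame} also occur in \cite{pelayo}.

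\section{Coherent functions and schedules}

The ground model $V$ satisfies GCH. Fix a list $\langle d_\xi:\xi<\omega_1\rangle$ of ${}^\omega\omega\cap V$ in which each function appears cofinally often. Let $\Omega={}^{\omega_1}2$ with the product topology. A clopen subset of $\Omega$, or a continuous map from $\Omega$ to $2$, depends on finitely many coordinates. It will be treated as a finite object and reinterpreted in generic extensions. It is {\em supported by $\delta$} if these coordinates are below $\delta$.

Suppose that functions $c_\xi:\Omega\times\omega\to2$ are given, with each $c_\xi(\cdot,k)$ continuous and supported by $\xi$. The sequence $c_\xi(t,\cdot)$ is meant to occupy position $t\res\xi$ in a chain, with positions extending $(t\res\xi)^\frown0$ below it and those extending $(t\res\xi)^\frown1$ above it. For a finite set $F$ of indices let
\begin{align*}
\lo_F(t,k)&=\max(\{0\}\cup\{c_\eta(t,k):\eta\in F,\ t(\eta)=1\}),\\
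\up_F(t,k)&=\min(\{1\}\cup\{c_\eta(t,k):\eta\in F,\ t(\eta)=0\}).
\end{align*}
A value $i\in 2$ {\em obeys $F$} at $(t,k)$ if $\lo_F(t,k)\leq i\leq\up_F(t,k)$. The set $F$ is {\em coherent from $m$} if $\lo_F(t,k)\leq\up_F(t,k)$ for all $t$ and all $k\geq m$. Since $c_\xi(t,k)$ does not depend on $t(\xi)$, this holds exactly when $c_\xi(t,k)$ obeys $\{\eta\}$ for all $\eta<\xi$ in $F$, all $t$ and all $k\geq m$. It will always be assumed that every finite $F$ is coherent from some integer.

\begin{defin}
A {\em pattern} is a tuple $\pi=(W_\pi,m_\pi,n_\pi,v_\pi,F_\pi)$ where $W_\pi\subseteq\Omega$ is clopen, $m_\pi\leq n_\pi<\omega$, the map $v_\pi:W_\pi\times[m_\pi,n_\pi)\to2$ is continuous, and $F_\pi$ is finite and coherent from $n_\pi$.
\begin{itemize}
\item $\pi$ is {\em $F$-legal} if $F\subseteq F_\pi$ and all values of $v_\pi$ obey $F$.
\item A function $w:\Omega\times\omega\to2$ {\em follows} $\pi$ if it extends $v_\pi$ and obeys $F_\pi$ on $W_\pi\times[n_\pi,\omega)$.
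\item A pattern $\rho$ {\em contains} $\pi$ if $W_\pi\subseteq W_\rho$, $m_\rho\leq m_\pi$, $n_\pi\leq n_\rho$, $F_\pi\subseteq F_\rho$, and $v_\rho$ extends $v_\pi$ and obeys $F_\pi$ on $W_\pi\times[n_\pi,n_\rho)$.
\item For $Z\subseteq\Omega$, a set $\cS$ of patterns is {\em $Z$-dense} if, whenever $F$ is coherent from $m$ and $E\subseteq Z$ is finite, there is an $F$-legal $\pi\in\cS$ with $m_\pi\geq m$ and $W_\pi\cap E=\emptyset$.
\end{itemize}
\end{defin}

Containment is transitive, and a function following $\rho$ follows every pattern contained in $\rho$. A pattern is supported by $\delta$ if $W_\pi$ and $v_\pi$ are and $F_\pi\subseteq\delta$.

\begin{lemma}\label{amalg}
Let $\rho$ be $F$-legal, where $F$ is coherent from $m_\rho$. Let $\pi$ be $F_\rho$-legal with $m_\pi\geq n_\rho$, and let $W\supseteq W_\rho\cup W_\pi$ be clopen. Then some $F$-legal pattern of the form $(W,m_\rho,n_\pi,v,F_\pi)$ contains both $\rho$ and $\pi$.
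\end{lemma}
\begin{proof}
Let $v$ extend $v_\rho\cup v_\pi$. At the remaining points $(t,k)$ use $\lo_F$ if $k<n_\rho$ and $\lo_{F_\rho}$ otherwise.
\end{proof}

In particular, given finitely many $Z$-dense sets, the patterns which contain a member of each of them form a $Z$-dense set.

A {\em schedule on} a countable ordinal $\delta$ is a sequence of patterns
$$b_j=(\Omega,m_j,m_{j+1},v_j,F_{j+1})\qquad(j\in\omega)$$
supported by $\delta$, such that $0=m_0<m_1<\cdots$, $F_0=\emptyset$, each $b_j$ is $F_j$-legal, and $\bigcup_jF_j=\delta$. Suppose that $\cS_0,\cS_1,\dots$ are sets of patterns supported by $\delta$, each meeting the requirement for $\emptyset$-density for all $F\subseteq\delta$. Then Lemma~\ref{amalg} yields a schedule in which $b_j$ contains a member of $\cS_i$ whenever $i\leq j$. (To put an ordinal $\eta$ into the current set $F$, amalgamate with $(\emptyset,n,n,\emptyset,F\cup\{\eta\})$ for a large $n$.)

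\begin{defin}\label{frame}
A {\em frame} of length $\zeta\leq\omega_1$ consists of functions $c_\xi$ as above for $\xi<\zeta$, a schedule $\langle b^\delta_j:j\in\omega\rangle$ on each $\delta<\zeta$, and infinite sets $A^\delta_\xi\subseteq\omega$ for $\delta\leq\xi<\zeta$, such that
\begin{enumerate}
\item[(F1)] every finite $F\subseteq\zeta$ is coherent from some integer;
\item[(F2)] for every finite $F\subseteq\zeta$ and every $n$ there is $n'$ such that for each $t$ there is $k\in[n,n')$ with $\lo_F(t,k)=0$ and $\up_F(t,k)=1$;
\item[(F3)] $c_\xi$ follows $b^\delta_j$ for every $j\in A^\delta_\xi$;
\item[(F4)] $A^\delta_\xi\subseteq^*A^\delta_\eta$ if $\delta\leq\eta<\xi$, and $d_\xi(j)<j'$ whenever $j<j'$ belong to $A^\delta_\xi$.
\end{enumerate}
\end{defin}

All of these clauses are absolute.

\begin{lemma}\label{extend}
A frame of countable length $\xi$ extends to one of length $\xi+1$ with any prescribed schedule on $\xi$.
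\end{lemma}
\begin{proof}
The function $c_\xi$ is defined in $\omega$ steps. A position is a pair $(n,F)$ with $F\subseteq\xi$ coherent from $n$. It records that $c_\xi$ has been defined on $\Omega\times n$ and that all later values will obey $F$. Starting from $(0,\emptyset)$, make each of the following moves infinitely often with each value of its parameter.

(1) Given $\eta<\xi$, choose $n'>n$ from which $F\cup\{\eta\}$ is coherent. Use $\lo_F$ on $[n,n')$ and pass to $(n',F\cup\{\eta\})$. These moves ensure (F1).

(2) Choose consecutive intervals $[n,n')$ and $[n',n'')$ as in (F2) for $F$. Use $\up_F$ on the first and $\lo_F$ on the second, and pass to $(n'',F)$. Then $[n,n'')$ witnesses (F2) for $F\cup\{\xi\}$: the first interval serves if $t(\xi)=0$ and the second if $t(\xi)=1$.

(3) Given $\delta\leq\xi$, write $b^\delta_j=(\Omega,m_j,m_{j+1},v_j,F_{j+1})$. Choose $j$ belonging to $A^\delta_\eta$ for all $\eta\in F\setminus\delta$, so large that $m_j\geq n$ and $F\cap\delta\subseteq F_j$. Use $\lo_F$ on $[n,m_j)$ and $v_j$ on $[m_j,m_{j+1})$, and pass to $(m_{j+1},F\cup F_{j+1})$. This is allowed because $c_\eta$ follows $b^\delta_j$ for each $\eta\in F\setminus\delta$. Indeed, $v_j$ obeys $F\cap\delta$ and coincides with these $c_\eta$, so it obeys $F$. Also these $c_\eta$ obey $F_{j+1}$ from $m_{j+1}$ on, so $F\cup F_{j+1}$ is coherent from $m_{j+1}$.

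The function $c_\xi$ follows $b^\delta_j$ for every $j$ used in a move (3) for $\delta$. The set of these $j$ is almost contained in $A^\delta_\eta$ whenever $\delta\leq\eta<\xi$, since $\eta$ eventually enters $F$. Let $A^\delta_\xi$ be a sufficiently sparse infinite subset of it.
\end{proof}

The frames of countable length, ordered by end extension, thus form a $\sigma$-closed forcing $\TT_0$ of size $\aleph_1$ which adds a frame of length $\omega_1$. From now on such a frame is fixed. In any model containing it, $\cU_\delta$ denotes the filter generated by the sets $A^\delta_\xi\setminus i$ for $\delta\leq\xi<\omega_1$ and $i\in\omega$. These generators belong to $V$.

\begin{lemma}\label{diag}
Work in a $\sigma$-closed extension of $V$ containing the frame. For $i\in\omega$ let $\BB^i$ be ccc and bounding, and let $\dot X^i_j$, for $j\in\omega$, be $\BB^i$-names for members of $\cU_\delta$. Then there is $A\in\cU_\delta$ such that each $\BB^i$ forces that $A\setminus(j+1)\subseteq\dot X^i_j$ for all but finitely many $j\in A$.
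\end{lemma}
\begin{proof}
By the ccc there is $\eta$ such that $A^\delta_\eta\subseteq^*\dot X^i_j$ is forced for all $i$ and $j$. Let $\dot h^i$ name a function such that $A^\delta_\eta\setminus\dot h^i(j)\subseteq\dot X^i_j$ for all $j$. Since the forcings are ccc and bounding, there is $\xi>\eta$ such that $\dot h^i\leq^*d_\xi$ is forced for every $i$. By (F4), $A=A^\delta_\xi\cap A^\delta_\eta$ is as required.
\end{proof}

For a set $\cS$ of patterns let
$$K_\delta(\cS)=\{j:b^\delta_j\text{ contains a member of }\cS\}.$$
The following property will be carried through the iteration. Throughout, $\theta$ is a large regular cardinal.

\begin{defin}
Let $N\prec H(\theta)$ be countable and contain the frame and a set $Z\subseteq\Omega$, and let $\delta=N\cap\omega_1$. Then $N$ is {\em $Z$-good} if $K_\delta(\cS)\in\cU_\delta$ for every $Z$-dense $\cS\in N$.
\end{defin}

\section{Filling one cut}

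Call $x\in\Omega$ {\em oscillating} if it takes both values cofinally often. For such an $x$ let $\QQ_x$ consist of all pairs $(s,F)$ where $s\in{}^{<\omega}2$ and $F\subseteq\omega_1$ is finite and coherent from $|s|$. Put $(s',F')\leq(s,F)$ if $s\subseteq s'$, $F\subseteq F'$, and $s'(k)$ obeys $F$ at $(x,k)$ whenever $|s|\leq k<|s'|$.

Any condition can be lengthened by using $\lo_F$, after which any given ordinal can be added to $F$. So the generic sequence $f_x\in{}^\omega2$ obeys each finite $F$ at $(x,k)$ for almost all $k$. A condition $(s,F)$ is in the generic filter exactly when $s\subseteq f_x$ and $f_x(k)$ obeys $F$ at $(x,k)$ for all $k\geq|s|$.

\begin{lemma}\label{succ}
Suppose that $N$ is $Z$-good and that $x\in N\setminus Z$ is oscillating. Then $D\cap N$ is predense for every dense open $D\subseteq\QQ_x$ in $N$, and $\QQ_x$ forces that $N[f_x]$ is $(Z\cup\{x\})$-good.
\end{lemma}
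\begin{proof}
Let $D\in N$ be dense open and let $\dot\cT\in N$ name a $(Z\cup\{x\})$-dense set. For a pattern $\rho$ with $x\in W_\rho$ and for $s\in{}^{m_\rho}2$, let $p(s,\rho)$ be the condition $(s\cup v_\rho(x,\cdot),F_\rho)$. Let $\cS\in N$ be the set of all $\rho$ with $x\in W_\rho$ such that, for every $s\in{}^{m_\rho}2$,
\begin{equation}\label{handle}
p(s,\rho)\in D\quad\text{and}\quad p(s,\rho)\Vdash\text{``$\rho$ contains a member of $\dot\cT$''.}
\end{equation}

It will first be shown that $\cS$ is $Z$-dense. Let $F$ be coherent from $m$ and let $E\subseteq Z$ be finite. Begin with $(W,m,m,\emptyset,F)$, where $W$ is a clopen neighbourhood of $x$ missing $E$. Once (\ref{handle}) holds for $s$ and $\rho$, it holds for $s$ and any pattern which contains $\rho$ and starts at $m$. Since ${}^m2$ is finite, it suffices to do the following. Given $s\in{}^m2$ and an $F$-legal $\rho$ with $m_\rho=m$, $x\in W_\rho$ and $W_\rho\cap E=\emptyset$, find another such pattern which contains $\rho$ and satisfies (\ref{handle}) for $s$.

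Choose $(s',F')\leq p(s,\rho)$ in $D$ and an $F_\rho$-legal pattern $\pi$ such that $m_\pi\geq n_\rho$, $W_\pi\cap(E\cup\{x\})=\emptyset$, and $(s',F')$ forces $\pi\in\dot\cT$. It may be assumed that $|s'|\geq n_\pi$ and $F'\supseteq F_\pi$. Let $U\subseteq W_\rho\setminus W_\pi$ be a clopen neighbourhood of $x$ on which $\lo_{F_\rho}(\cdot,k)$ and $\up_{F_\rho}(\cdot,k)$ are constant for each $k<|s'|$. Define $\pi'=(U\cup W_\pi,n_\rho,|s'|,v,F')$ by
$$v(t,k)=\begin{cases}
s'(k)&\text{if }t\in U,\\
\lo_{F_\rho}(t,k)&\text{if }t\in W_\pi\text{ and }k<m_\pi,\\
v_\pi(t,k)&\text{if }t\in W_\pi\text{ and }m_\pi\leq k<n_\pi,\\
\lo_{F_\pi}(t,k)&\text{if }t\in W_\pi\text{ and }k\geq n_\pi.
\end{cases}$$
Then $\pi'$ is $F_\rho$-legal and contains $\pi$. Amalgamate $\rho$ and $\pi'$ on $W_\rho\cup W_\pi$ by Lemma~\ref{amalg}. The result $\rho'$ satisfies $p(s,\rho')=(s',F')$, so it is as required.

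Let $\delta=N\cap\omega_1$, so that $K_\delta(\cS)\in\cU_\delta$. Choose $\eta,\xi\geq\delta$ with $x(\eta)=1$ and $x(\xi)=0$, and let $f_x$ be generic. For all large $k$,
$$c_\eta(x,k)\leq f_x(k)\leq c_\xi(x,k).$$
Let $j\in K_\delta(\cS)\cap A^\delta_\eta\cap A^\delta_\xi$ be large and let $\rho\in\cS$ be contained in $b^\delta_j$. Both $c_\eta$ and $c_\xi$ follow $\rho$. Hence $f_x$ agrees with $v_\rho(x,\cdot)$ on $[m_\rho,n_\rho)$ and obeys $F_\rho$ thereafter, so $p(f_x\res m_\rho,\rho)$ is in the generic filter. This condition belongs to $D$, and it belongs to $N$ because $F_\rho\subseteq\delta$. It also forces $j\in K_\delta(\dot\cT)$. Thus the generic filter meets $D\cap N$, and $K_\delta(\cT)$ almost contains a member of $\cU_\delta$.
\end{proof}

\section{Threads and the Countable Chain Condition}

Let $\varepsilon$ be a limit ordinal and let $\langle\BB_\gamma:\gamma<\varepsilon\rangle$ be complete Boolean algebras, each a complete subalgebra of the later ones. Write $\pr_\gamma$ for the projection to $\BB_\gamma$. A {\em thread} is a sequence $y=\langle y_\gamma:\gamma<\varepsilon\rangle$ of nonzero elements $y_\gamma\in\BB_\gamma$ with $y_\gamma=\pr_\gamma(y_{\gamma'})$ for $\gamma<\gamma'$. Threads are ordered coordinatewise, and a nonzero $a\in\BB_\gamma$ is identified with the thread of its projections. If $a\wedge y_\gamma\neq0$, then $y\wedge a$ is the thread with coordinates $y_{\gamma'}\wedge a$ for $\gamma'\geq\gamma$.

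For a set $X$ of threads containing $1$, let $\PP(X)$ be the set of all such $y\wedge a$ with $y\in X$. Each $\BB_\gamma$ is completely embedded in $\PP(X)$, with projection $p\mapsto p_\gamma$. Note that $\PP(\{1\})$ is the direct limit.

When $\cof(\varepsilon)=\omega$, let $\TT_\varepsilon$ consist of the pairs $(X,\cD)$ where $X$ is a countable set of threads containing $1$ and $\cD$ is a countable family of countable predense subsets of $\PP(X)$. A stronger condition is larger in both coordinates. The union of a decreasing $\omega$-sequence is a condition. If $X_\varepsilon$ is the union of the first coordinates in a generic filter, then every set listed in a second coordinate is predense in $\PP(X_\varepsilon)$.

Now define a countable support iteration $\langle\II_\alpha,\TT_\alpha:\alpha<\omega_2\rangle$, with generic filters $\Gamma_\alpha\subseteq\II_\alpha$, together with algebras $\BB_\alpha\in V[\Gamma_{\alpha+1}]$. Generic filters on $\BB_\alpha$ are denoted by $G_\alpha$.
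\begin{itemize}
\item $\TT_0$ adds the frame and $\BB_0=\{0,1\}$.
\item If $\cof(\alpha)=\omega$ then $\TT_\alpha$ is as just described. For other $\alpha>0$ it is trivial.
\item For limit $\alpha$, $\BB_\alpha$ is the completion of $\PP_\alpha$, which is $\PP(X_\alpha)$ if $\cof(\alpha)=\omega$ and $\PP(\{1\})$ otherwise.
\item A bookkeeping device supplies a $\BB_\alpha$-name $\dot x_\alpha\in V[\Gamma_{\alpha+1}]$ for an oscillating member of $\Omega$. Let $Z_\alpha=\{x_\gamma:\gamma<\alpha\}$. Then $\BB_{\alpha+1}$ is the completion of $\BB_\alpha*\dot\QQ$, where $\dot\QQ$ names $\QQ_{x_\alpha}$ if $x_\alpha\notin Z_\alpha$ and the trivial forcing otherwise.
\end{itemize}
Each $\II_\alpha$, and each tail of the iteration, is $\sigma$-closed. It will be proved by induction that $\BB_\alpha$ is ccc, bounding and of size at most $\aleph_1$. Recall that $\sigma$-closed forcing preserves the ccc and adds no countable sequences. A complete ccc bounding algebra therefore keeps these three properties in later stages of the iteration, and so the definition can be continued.

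The next lemma takes place in $V[\Gamma_{\beta+1}]$ for some $\beta\geq\alpha$. Members of $\PP_\alpha\cap N$ are regarded as threads of length $\varepsilon$. This loses nothing, since either $\varepsilon=\alpha$ or they lie in $\bigcup_{\gamma<\varepsilon}\BB_\gamma$.

\begin{lemma}\label{limit}
Let $\alpha$ be a limit ordinal and let $N\prec H(\theta)$ be countable and contain the construction up to $\BB_\alpha$. Put $\delta=N\cap\omega_1$ and $\varepsilon=\sup(N\cap\alpha)$. Suppose that for each $\gamma\in N\cap\alpha$ the algebra $\BB_\gamma$ is ccc, is bounding, and forces that $N[G_\gamma]$ is $Z_\gamma$-good. Let $\langle D_i:i\in\omega\rangle$ list the dense open subsets of $\PP_\alpha$ in $N$, and let $\langle\dot\cS_i:i\in\omega\rangle$ list the $\PP_\alpha$-names in $N$ for $Z_\alpha$-dense sets.

Let $p\in\PP_\alpha\cap N$ and let $\alpha_0<\alpha_1<\cdots$ be members of $N$ cofinal in $\varepsilon$. Then there are a thread $q\leq p$ with $q_{\alpha_0}=p_{\alpha_0}$, a set $A\in\cU_\delta$, and $\BB_{\alpha_n}$-names $\dot p_{n+1}$, $\dot k_n$, $\dot k_{n+1}$ such that for every $n$:
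\begin{enumerate}
\item[(a)] $q_{\alpha_n}$ forces that $\dot k_n<\dot k_{n+1}<\omega$, that $\dot p_{n+1}\in D_0\cap\dots\cap D_n\cap N$, and that for all $j\in A\cap[\dot k_n,\dot k_{n+1})$ and $i\leq n$ the condition $\dot p_{n+1}$ forces $j\in K_\delta(\dot\cS_i)$;
\item[(b)] if $0\neq a\leq q_{\alpha_n}$ in $\BB_{\alpha_n}$ and $a$ forces $\dot p_{n+1}=r$, then $q\wedge a\leq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G^n$ for $G_{\alpha_n}$ and put $P^n=\{r\in\PP_\alpha\cap N:r_{\alpha_n}\in G^n\}$. Let $\dot\cT_n\in N$ name the $Z_\alpha$-dense set of patterns which contain a member of each of $\dot\cS_0,\dots,\dot\cS_n$.

Work in the extension by $G^n$ and let $r\in P^n$. Consider the set of patterns $\pi$ for which some $r'\leq r$ in $D_0\cap\dots\cap D_n$, with $r'_{\alpha_n}\in G^n$, forces $\pi\in\dot\cT_n$. This set belongs to $N[G^n]$. It is $Z_{\alpha_n}$-dense, as is seen by forcing with $\PP_\alpha/G^n$ below $r$. By goodness, the set $X(r)$ of those $j$ for which $b^\delta_j$ contains one of these patterns is in $\cU_\delta$. For $j\in X(r)$ choose
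$$r^j\in P^n\cap D_0\cap\dots\cap D_n$$
below $r$ which forces $j\in K_\delta(\dot\cS_i)$ for all $i\leq n$. It can be found in $N$ because $b^\delta_j\in N$ and $\BB_{\alpha_n}$ is ccc. For $\sigma=\{j_1<\dots<j_l\}$ let $r^\sigma=(\cdots(r^{j_1})\cdots)^{j_l}$ when this is defined, with $r^\emptyset=r$. Call a set {\em $n$-adequate for $r$} if $r^\sigma$ is defined for all of its finite subsets $\sigma$.

Some member of $\cU_\delta\cap V$ is $n$-adequate for $r$. To see this, apply Lemma~\ref{diag} to names for the sets
$$X_j=\bigcap\{X(r^\sigma):\sigma\subseteq j+1\text{ and $r^\sigma$ is defined}\}.$$
After shrinking, this gives $A'\in\cU_\delta\cap V$ such that $A'\subseteq X(r)$ and $A'\setminus(j+1)\subseteq X_j$ for all $j\in A'$. Induction on $|\sigma|$ shows that $A'$ is $n$-adequate for $r$.

The same is true at stage $n+1$. Hence, still in the extension by $G^n$, for each $r\in P^n$ there are $Y(r)\in\cU_\delta\cap V$ and $e(r)\leq r_{\alpha_{n+1}}$ in $\BB_{\alpha_{n+1}}$ such that $\pr_{\alpha_n}(e(r))\in G^n$ and $e(r)$ forces that $Y(r)$ is $(n+1)$-adequate for $r$. Put
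$$Y^{n,r}_j=\bigcap\{Y(r^\sigma):\sigma\subseteq j+1\text{ and $r^\sigma$ is defined}\}.$$
There are only countably many pairs $(n,r)$. So Lemma~\ref{diag} gives a single $A\in\cU_\delta$ with the following two properties.
\begin{itemize}
\item $p_{\alpha_0}$ forces that $A\setminus k$ is $0$-adequate for $p$, for some $k$.
\item Each $\BB_{\alpha_n}$ forces that, for every $r\in P^n$, the inclusion $A\setminus(j+1)\subseteq Y^{n,r}_j$ holds for almost all $j\in A$.
\end{itemize}

Now define $q_{\alpha_n}$, $\dot p_n$ and $\dot k_n$ by induction, so that $q_{\alpha_n}$ forces that $\dot p_n\in P^n$ and that $A\setminus\dot k_n$ is $n$-adequate for $\dot p_n$. Start with $q_{\alpha_0}=p_{\alpha_0}$, with $\dot p_0$ naming $p$, and with $\dot k_0$ given by the first property. Given $G^n\ni q_{\alpha_n}$, let $r$ be the value of $\dot p_n$ and choose $j\in A\setminus k_n$ with $A\setminus(j+1)\subseteq Y^{n,r}_j$. Let $\dot p_{n+1}$ name $r^{A\cap[k_n,j]}$ and let $\dot k_{n+1}$ name $j+1$. Then (a) holds.

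Take a maximal antichain of elements $a\leq q_{\alpha_n}$ of $\BB_{\alpha_n}$, each deciding $e(\dot p_{n+1})$ to be some $e_a$, and put $q_{\alpha_{n+1}}=\bigvee_a(a\wedge e_a)$. Since $a\leq\pr_{\alpha_n}(e_a)$, this projects to $q_{\alpha_n}$. Since $A\setminus k_{n+1}\subseteq Y(\dot p_{n+1})$, the induction hypothesis is maintained.

The elements $q_{\alpha_n}$ determine a thread $q$. If $a$ and $r$ are as in (b) and $m>n$, then $q_{\alpha_m}\wedge a$ forces that $\dot p_m\leq r$ and $\dot p_m\in P^m$. So it forces $r_{\alpha_m}\in G^m$, which means that $q_{\alpha_m}\wedge a\leq r_{\alpha_m}$. This proves (b), and $q\leq p$ follows in the same way.
\end{proof}

\begin{theor}\label{iteration}
For every $\beta<\omega_2$ the following hold in $V[\Gamma_{\beta+1}]$.
\begin{enumerate}
\item $\BB_\beta$ is ccc and has size at most $\aleph_1$.
\item $\BB_\beta$ forces that for every $Z_\beta$-dense $\cS$ there is $\delta$ such that $K_\delta(\cS)\in\cU_\delta$.
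\item $\BB_\beta$ is bounding.
\end{enumerate}
\end{theor}
\begin{proof}
Assume the theorem below $\beta$. Let $M\prec H(\theta)$ be a countable model in $V$ containing $\beta$, the construction up to $\BB_\beta$, a given condition of $\II_{\beta+1}$ and a given name. Let $\delta=M\cap\omega_1$. Choose a filter $g\subseteq\II_{\beta+1}\cap M$ which contains the given condition and is generic over $M$. Let $r_0$ be its lower bound obtained by taking unions in each coordinate. The support of $r_0$ is contained in $M$, and $r_0$ decides every statement about names in $M$. Write $N=M[\Gamma_{\beta+1}]$.

The plan is to find $r\leq r_0$ forcing, for every $\alpha\in M\cap(\beta+1)$,
\begin{itemize}
\item[$(*)_\alpha$] $D\cap N$ is predense for every dense open $D\subseteq\BB_\alpha$ in $N$, and $\BB_\alpha$ forces that $N[G_\alpha]$ is $Z_\alpha$-good.
\end{itemize}
The coordinates of $r$ are chosen by induction, so that $r\res(\alpha+1)$ together with the rest of $r_0$ forces $(*)_\alpha$. Only coordinates in the closure of $M\cap(\beta+1)$ are changed, so the support remains countable.

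For $\alpha=0$, notice that $r_0(0)$ is a frame of length $\delta$. For each $\emptyset$-dense $\cS\in N$ the set $\cS\cap N$ is determined by $g$ and consists of patterns supported by $\delta$. By elementarity it meets the density requirement for all $F\subseteq\delta$. Choose a schedule on $\delta$ such that, for each of these countably many sets, almost every $b^\delta_j$ contains one of its members. Let $r(0)$ extend $r_0(0)$ with this schedule, by Lemma~\ref{extend}. This forces $(*)_0$.

At successor stages nothing needs to be done, because $(*)_\alpha$ implies $(*)_{\alpha+1}$ by Lemma~\ref{succ} applied to $N[G_\alpha]$.

Let $\alpha\in M$ be a limit and put $\varepsilon=\sup(M\cap\alpha)$. Then $\cof(\varepsilon)=\omega$, and $\alpha$ is the least member of $M\setminus\varepsilon$, so different limits $\alpha$ give different coordinates $\varepsilon$. Below $r\res\varepsilon$ and $r_0$ the hypotheses of Lemma~\ref{limit} hold. For each $p\in\PP_\alpha\cap N$ and $\gamma\in M\cap\alpha$ apply that lemma with $\alpha_0=\gamma$, and let $Y$ be the countable set of threads obtained.

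Such a set $Y$ can be chosen in $V[\Gamma_\varepsilon]$. Indeed, the conclusion of Lemma~\ref{limit} refers to $N$ only through the sets $\PP_\alpha\cap N$, $D_i\cap N$ and
$$\{p\in\PP_\alpha\cap N:p\Vdash j\in K_\delta(\dot\cS_i)\},$$
where the lists may be taken from an enumeration in $V$ of the names in $M$. Every member of $\PP_\alpha\cap N$ is the value of an $\II_\gamma$-name in $M$ for some $\gamma\leq\varepsilon$, and $g$ decides which of these names denote members of which sets. So the sets are computed from $g$ and $\Gamma_\varepsilon$ and do not depend on the rest of the generic filter. The threads and the names witnessing the conclusion are coded by countable sequences from $V[\Gamma_\varepsilon]$, so they belong to that model.

Write $r_0(\varepsilon)=(X,\cD)$. If $\varepsilon=\alpha$ then $X\subseteq\PP_\alpha\cap N$ and $\cD\subseteq N$. Otherwise $(X,\cD)=(\{1\},\emptyset)$. Let $r(\varepsilon)$ name
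$$(X\cup Y,\ \cD\cup\{Y\}).$$
It must be checked that this is a condition. Let $y\in X$ and let $a\in\BB_\gamma$ be compatible with $y_\gamma$, where it may be assumed that $\gamma\in M\cap\alpha$. There is $q\in Y$ with $q\leq y$ and $q_\gamma=y_\gamma$, and then $q\wedge a\leq y\wedge a$. So the threads $q\wedge a$ with $q\in Y$ are dense in $\PP(X\cup Y)$, and $Y$ is predense. If $D\in\cD$, then its downward closure in $\PP_\alpha$ is one of the sets $D_i$. Given $q\wedge a$ with $q\in Y$, take $n\geq i$ with $a\in\BB_{\alpha_n}$ and extend $q_{\alpha_n}\wedge a$ to some $a'$ deciding $\dot p_{n+1}$. By (a) and (b), $q\wedge a'$ is below a member of $D$. So $D$ is predense as well.

The condition $r(\varepsilon)$ forces $Y$ to be predense in $\BB_\varepsilon$, and hence in $\BB_\alpha$. Any generic $G_\alpha$ therefore contains some $q\in Y$. By (b) it contains the values of all the associated names $\dot p_{n+1}$. By (a) it meets every $D_i\cap N$, and $K_\delta(\cS_i)\supseteq A\setminus k_i$ for every $i$. This is $(*)_\alpha$, and the construction of $r$ is complete.

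By $(*)_\beta$, the condition $r$ forces that every maximal antichain of $\BB_\beta$ in $N$ is contained in $N$, and that (2) holds for all $\cS$ named in $N$. The initial condition and name were arbitrary, so $\BB_\beta$ is ccc and (2) holds. Since CH holds and $\BB_\beta$ has a dense subset of size at most $\aleph_1$, (1) follows.

For (3), let $h\in{}^\omega\omega$ be an increasing function in the extension. The set $\{\pi:n_\pi>h(m_\pi)\}$ is $Z_\beta$-dense, since $W_\pi$ may be empty. By (2) there are $\delta$ and $A\in\cU_\delta\cap V$ such that the schedule on $\delta$ satisfies
\begin{equation}\label{long}
h(m_j)<m_{j+1}\quad\text{for all }j\in A.
\end{equation}
Thus $h(i)<m_{j+1}$, where $j$ is the least member of $A$ with $m_j\geq i$. This bound is a function in $V$.
\end{proof}

\section{A Model of G\"odel's Axioms}

\begin{theor}\label{main}
If ZFC is consistent, then so is ZFC together with Axioms 1, 2, 3 and 4 and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
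\end{theor}
\begin{proof}
Under CH, a countable support iteration of length $\omega_2$ of proper forcings of size at most $\aleph_1$ has the $\aleph_2$-chain condition, and its proper initial segments have dense subsets of size at most $\aleph_1$ \cite[III.4.1]{pif}. This applies to the iteration of Section~4. Hence $V_1=V[\Gamma_{\omega_2}]$ has the same cardinals and reals as $V$ and satisfies GCH.

In $V_1$ the algebra $\BB=\bigcup_{\beta<\omega_2}\BB_\beta$ is ccc, complete and of size at most $\aleph_2$. Let $G$ be generic for it. Every subset of $\omega_1$ in $V_1[G]$ belongs to $V[\Gamma_{\beta+1}][G_\beta]$ for all large $\beta$. So $\BB$ is bounding, and $2^{\aleph_1}\leq\aleph_2$ in $V_1[G]$. Moreover, the usual bookkeeping arranges that every oscillating $x\in V_1[G]$ is some $x_\alpha$, so that $f_x$ is defined. It will be shown that $V_1[G]$ is the desired model.

\medskip\noindent{\em Axioms 1 and 2.}
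By GCH, in $V_1$ there is a sequence as in Axiom~1 for each $n$. Also ${}^{\omega_n}\omega_n\cap V_1$ has size $\aleph_{n+1}$ and its members have $\aleph_n$ proper initial segments. Every function from $\omega_n$ to $\omega_n$ in $V_1[G]$ is everywhere dominated by one in $V_1$, by the ccc if $n>0$ and by boundedness if $n=0$. So the same witnesses work in $V_1[G]$.

\medskip\noindent{\em The chain.}
Let $L$ consist of ${}^{<\omega_1}2$ and all oscillating members of $\Omega$. Order $L$ by the first difference, with $0<\text{undefined}<1$. For $t$ of countable length $\xi$ let $a_t=c_\xi(t',\cdot)$, where $t'\in\Omega$ is any extension of $t$. For oscillating $x$ let $a_x=f_x$.

If $s$ has length $\xi$ and $t$ properly extends $s$, then $a_t$ eventually obeys $\{\xi\}$. Thus $a_s\leq^*a_t$ if $t(\xi)=1$, and $a_t\leq^*a_s$ if $t(\xi)=0$. By passing through the longest common initial segment, it follows that $s<t$ always implies $a_s\leq^*a_t$.

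In fact $a_s\neq^*a_t$. The interval $[s,t]$ contains two countable sequences one of which properly extends the other, so it suffices to consider such a pair. Suppose that $s\subset t$ have lengths $\xi<\eta$ and $t(\xi)=1$, the other case being symmetric. Apply (F2) to $\{\xi,\eta\}$ and an extension of $t^\frown0$. This gives infinitely many $k$ with $a_s(k)=0$ and $a_t(k)=1$.

For $a\in{}^\omega2$ define
$$\hat a(k)=\sum_{i\in\omega}a(k+i)2^{-i-1},$$
a variant of the summation map of Nyikos in \cite[Lemma 2.1]{shst}. Then $s<t$ implies $\hat a_s<^*\hat a_t$. Since $L$ has no endpoints, no $a_t$ is eventually constant, so each $\hat a_t$ takes its values in $(0,1)$. Identify $(0,1)$ with $\RR$ by an increasing bijection. Then $\mathcal C=\{\hat a_t:t\in L\}$ is a chain isomorphic to $L$. As $|L|=2^{\aleph_1}$, it follows that $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.

\medskip\noindent{\em Maximality.}
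Suppose that $h:\omega\to(0,1)$ is $\leq^*$-comparable with every member of $\mathcal C$ but almost equal to none. It suffices to derive a contradiction from this. Define $x\in\Omega$ recursively by letting $x(\xi)=1$ if $\hat a_{x\res\xi}\leq^*h$ and $x(\xi)=0$ if $h\leq^*\hat a_{x\res\xi}$.

Suppose first that $x$ is oscillating. By symmetry assume that $\hat a_x\leq^*h$, so that $\hat a_x(k)<h(k)$ infinitely often. Choose an increasing $\varphi\in{}^\omega\omega$ such that for each $m$ there is $k\geq m$ for which every $a$ agreeing with $a_x$ on $[m,\varphi(m))$ satisfies $\hat a(k)<h(k)$. As in (\ref{long}), there are $\delta$ and $A\in\cU_\delta$ such that $\varphi(m_j)<m_{j+1}$ for $j\in A$. Take $\eta,\xi\geq\delta$ with $x(\eta)=1$ and $x(\xi)=0$. For $j\in A\cap A^\delta_\eta\cap A^\delta_\xi$, the sequences $a_{x\res\eta}$ and $a_{x\res\xi}$ agree on $[m_j,m_{j+1})$. For large $j$ the sequence $a_x$ lies between them, so it agrees with them there. Hence $\hat a_{x\res\xi}(k)<h(k)$ infinitely often, contradicting $x(\xi)=0$.

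Now suppose that $x$ is eventually constant, say with value $0$; for the value $1$, use $\up$ in place of $\lo$ and reverse the inequalities. Work in a model $V[\Gamma_{\beta+1}][G_\beta]$ containing $x$ and $h$. Let $\cS$ be the set of patterns $\pi$ with $x\in W_\pi$ for which there is $k\geq m_\pi$ such that every $a$ extending $v_\pi(x,\cdot)$ satisfies $\hat a(k)<h(k)$.

To see that $\cS$ is $Z_\beta$-dense, let $F$ be coherent from $m$ and let $E\subseteq Z_\beta$ be finite. Note that $x\notin E$. The sequence $a=\lo_F(x,\cdot)$ is either identically $0$ or almost equal to $a_{x\res\eta}$, where $\eta$ is the largest member of $F$ with $x(\eta)=1$. In both cases $\hat a(k)<h(k)$ for some $k\geq m$. So if $W$ is a clopen neighbourhood of $x$ missing $E$ and $n$ is large, then $(W,m,n,\lo_F\res(W\times[m,n)),F)$ is an $F$-legal member of $\cS$.

By Theorem~\ref{iteration} there is $\delta$ with $K_\delta(\cS)\in\cU_\delta$. Take $\xi\geq\delta$ with $x(\xi)=0$. For each of the infinitely many $j\in K_\delta(\cS)\cap A^\delta_\xi$, the function $c_\xi$ follows a member of $\cS$ contained in $b^\delta_j$. Again $\hat a_{x\res\xi}(k)<h(k)$ infinitely often, which is a contradiction. Therefore $\mathcal C$ is a complete scale.

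\medskip\noindent{\em Axiom 3.}
The order $L$ embeds in ${}^{\omega_1}3$ with the lexicographic order. For a monotone $\omega_2$-sequence in that order, induction on $\xi\leq\omega_1$ shows that the restrictions of its terms to $\xi$ are eventually constant. So the sequence is not strictly monotone.

\medskip\noindent{\em Axiom 4.}
Suppose that an increasing sequence $\langle s_i:i<\omega_1\rangle$ and a decreasing sequence $\langle t_i:i<\omega_1\rangle$ form a gap in $L$. Define $x\in\Omega$ by letting $x(\xi)=1$ if $x\res\xi\leq s_i$ for some $i$. Otherwise let $x(\xi)=0$, in which case $x\res\xi\geq t_i$ for some $i$. By induction on $\xi<\omega_1$, all but countably many $s_i$ and $t_i$ extend $x\res\xi$.

If $x(\xi)=0$ for all $\xi\geq\zeta$, take $s_i$ extending $x\res\zeta$. Since $s_i<x\res\xi$ for all $\xi\geq\zeta$, another induction shows that $s_i$ extends every $x\res\xi$. Then $s_i=x$, which is impossible because $x\notin L$. Similarly $x$ is not eventually $1$. Hence $x\in L$.

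If $x<s_i$ for some $i$, let $\xi$ be their first difference. Then every member of $L$ extending $x\res(\xi+1)$ is below $s_i$, although some $t_j$ is among them. So $x\geq s_i$ for all $i$, and in the same way $x\leq t_i$ for all $i$. Both sequences are strictly monotone, so $x$ lies strictly between them, a contradiction.
\end{proof}

It is sometimes required of a scale that it dominate every sequence. This can be arranged too.

\begin{corol}
In the model of Theorem~\ref{main} there is a complete scale satisfying Axioms 3 and 4 which is cofinal in $({}^\omega\RR,<^*)$.
\end{corol}
\begin{proof}
Let $u_\xi\in\mathcal C$ correspond to the sequence of $\xi$ ones. The $u_\xi$ are increasing and cofinal in $\mathcal C$. Let $\{w_\xi:\xi<\omega_1\}$ be cofinal in ${}^\omega\RR$. Choose increasing bijections $\psi_{\xi,k}:\RR\to\RR$ such that $\psi_{\xi,k}(u_\xi(k))>w_\xi(k)$ and, for $\eta<\xi$, the maps $\psi_{\xi,k}$ and $\psi_{\eta,k}$ agree on $(-\infty,u_\eta(k)]$ for almost all $k$. At stage $\xi>0$ this is done by taking a nondecreasing sequence $\langle\eta_i\rangle$ cofinal in $\xi$ and letting $i(k)$ tend to infinity slowly enough. For almost all $k$, copy $\psi_{\eta_{i(k)},k}$ up to $u_{\eta_{i(k)}}(k)$ and stretch the remainder.

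Send $f\in\mathcal C$ to $\langle\psi_{\xi,k}(f(k)):k\in\omega\rangle$, where $f\leq^*u_\xi$. Up to finite changes this does not depend on $\xi$, and the image is a cofinal chain isomorphic to $\mathcal C$. Suppose that $h$ is $<^*$-comparable with all of the image, and choose $\xi$ with $h<^*w_\xi$. Then $\langle\psi_{\xi,k}^{-1}(h(k)):k\in\omega\rangle$ is $<^*$-comparable with all of $\mathcal C$, contradicting maximality.
\end{proof}

\section{Open Questions}

The construction leaves the following matters undecided.
\begin{enumerate}
\item Axiom~1 fixes $\mathfrak d=\aleph_1$. Are the four axioms consistent with every set of reals of size $\aleph_1$ being meagre?
\item The proof of Theorem~\ref{main} embeds into $({}^\omega\RR,<^*)$ a linear order with no monotone $\omega_2$-sequences. Is $\mathfrak d=\aleph_1$ consistent with every linear order of size $\aleph_2$ being embeddable, as in \cite{laver}?
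\end{enumerate}

\end{document}
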